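\documentclass[letterpaper, reqno, 11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{A linear algebra bound for pairwise touching cylinders in $\RR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Littlewood asked whether seven infinite unit cylinders in $\RR^3$ can touch one
another. Solymosi and Zahl used the Milnor--Thom theorem to show that the number
of pairwise touching cylinders in $\RR^d$ is at most exponential in $d$. We give
a short, self-contained proof that uses only linear algebra. One argument covers
both equal and unequal radii, and it lowers the base of the exponential from
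$49$ to $27$. The idea is to use a determinant to attach to each cylinder a
polynomial that vanishes at all the others.
\end{abstract}

\section{Introduction}

Can seven infinite circular cylinders of radius one be placed in $\RR^3$ so that
every two of them touch? This question of Littlewood
\cite[Problem 7]{Littlewood} was answered affirmatively by Boz\'oki, Lee, and
R\'onyai \cite{BLR}. Upper bounds of $24$, $18$, $10$, and $9$ for the size of
such a family were proved, in turn, by Bezdek \cite{Bezdek}, by Koizumi
\cite{Koizumi}, by Dillon, Koizumi, and Luo \cite{DKL}, and by H\"ofer
\cite{Hofer}. Recently Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer
\cite{KLMRS} gave a computer-assisted proof that seven is the maximum, and that
ten is an upper bound when the radii may differ.

Our subject is the same problem in $\RR^d$, $d\geq 2$. A \emph{cylinder}
consists of the points within distance $r>0$ of a line, its axis. Two cylinders
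\emph{touch} if they meet but their interiors do not, that is, if the distance
between their axes is the sum of their radii. Solymosi and Zahl \cite{SZ}
obtained the first upper bounds valid in every dimension. They enlarge a
touching family to a real algebraic variety, show that cylinders with different
directions lie in different connected components, and count the components with
the Milnor--Thom theorem. For unequal radii they also need a bound on the
components of semialgebraic sets. Li \cite{Li1,Li2} has extended the finiteness
statement to equidistant affine subspaces, again by real algebraic geometry. We
prove the following by elementary means.

\begin{thm}\label{mainThm}
For $d\geq 2$, a family of pairwise touching cylinders in $\RR^d$, of arbitrary
radii, has at most $\binom{2d-2}{d-1}\binom{3d}{d}<27^d$ members.
\end{thm}

This contains both main results of \cite{SZ}.

\begin{cor}[{\cite[Theorems 1.1 and 1.2]{SZ}}]\label{SZCor}
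For $d\geq 2$, a family of pairwise touching cylinders in $\RR^d$ has at most
$4d\cdot 7^{2d-3}$ members if all radii equal one, and at most
$20(d+1)\cdot 7^{2d-2}$ members in general.
\end{cor}

The plan is the one used by Larman, Rogers, and Seidel \cite{LRS} for
two-distance sets: for each member of the family, find a polynomial of low degree
that is nonzero there and zero at the other members. The obstacle is that the
natural polynomial $G$ expressing contact also vanishes when a cylinder is paired
with itself. We get around this by looking at the second order terms of $G$ on
the diagonal.

Several ingredients are borrowed. The coordinates and the polynomial $G$ come
from \cite{SZ}, and property (C) below is an infinitesimal form of the
observation made there that $G$ cannot vanish on two nearby, non-parallel
cylinders. Viewing $G$ as a bilinear form that vanishes on all linear
combinations of members of the family is H\"ofer's approach in $\RR^3$
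\cite{Hofer}; Li \cite{Li2} uses it in higher dimensions. The determinant trick
is the one from the usual proof of Nakayama's lemma \cite[Chapter 2]{AM}. The new
step is Lemma~\ref{detLem}, which takes the place of the real algebraic geometry.
No result from these sources is assumed.

\section{A polynomial identity for touching cylinders}\label{identitySection}

Consider a finite family of pairwise touching cylinders in $\RR^d$. Rotate it so
that no axis is perpendicular to the first coordinate axis. Each axis then has
the form $L=p+\RR u$, where $u=(1,a)$ and $p=(0,b)$ with $a,b\in\RR^{d-1}$. We
represent the cylinder with this axis and radius $r$ by the point
\[
x=(a,z)\in\RR^{d-1}\times\RR^{d},\qquad z=(b,r),
\]
and we let $X$ be the set of points obtained from the family. The data belonging
to points $x'$ and $x_0$ are denoted by $a',u',\dots$ and $a_0,u_0,\dots$,
respectively. A polynomial in $x$ has \emph{type} $(s,t)$ if its degree is at
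most $s$ in $a$ and at most $t$ in $z$.

Write $\Gamma(v_1,\dots,v_k)=\det(v_i\cdot v_j)$ for the Gram determinant. It is
the squared volume of the parallelepiped spanned by $v_1,\dots,v_k$, and it is a
quadratic form in each $v_i$. Define
\begin{equation}\label{defG}
G(x,x')=\Gamma(u,u',p-p')-(r+r')^2\,\Gamma(u,u').
\end{equation}
We need three facts about this polynomial.

\begin{itemize}
\item[(A)] \emph{$G(x,x')=0$ for all $x,x'\in X$, including $x=x'$.}

Since volume is base times height,
$G(x,x')=\Gamma(u,u')\big(\dist(L,L')^2-(r+r')^2\big)$. The first factor vanishes
if $x=x'$, and the second if $x\neq x'$.

\item[(B)] \emph{$G$ has type $(2,2)$ in $x$ and type $(2,2)$ in $x'$.}

This is immediate from \eqref{defG}.

\item[(C)] \emph{$G(x,x')=(a-a')^{T}M(x,x')\,(a-a')$, where $M$ is a symmetric
matrix of polynomials and $M(x,x)$ is negative definite for every $x\in X$.}

Replacing $u'$ by $u-u'=(0,a-a')$ changes neither volume in \eqref{defG}. So we
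can take $M(x,x')$ to be the matrix of the quadratic form
\[
\xi\longmapsto \Gamma\big(u,(0,\xi),p-p'\big)-(r+r')^2\,\Gamma\big(u,(0,\xi)\big),
\qquad \xi\in\RR^{d-1}.
\]
When $x=x'$ this equals $-4r^2\,\Gamma(u,(0,\xi))$. That is negative for
$\xi\neq0$, because $u=(1,a)$ and $(0,\xi)$ are then linearly independent.
\end{itemize}

\section{The determinant trick}

These three facts let us separate a cylinder from all those not parallel to it.

\begin{lem}\label{detLem}
Let $X\subset\RR^{d-1}\times\RR^d$ be any finite set and $G$ any real polynomial
satisfying \textup{(A)}, \textup{(B)}, and \textup{(C)}. For each $x_0\in X$ there
is a polynomial $f$ of type $(d-1,2d-2)$ such that $f(x_0)=1$, and $f(x)=0$ for
every $x\in X$ with $a\neq a_0$.
\end{lem}

\begin{proof}
The statement is invariant under translations of $\RR^{d-1}\times\RR^d$, so assume
$x_0=0$. Let $S$ be the set of monomials of type $(2,2)$ that have the form
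$a_j\,\mu(x)$, where $a_j$ is one of the coordinates $a_1,\dots,a_{d-1}$ of $a$ and
$\mu$ is a \emph{nonconstant} monomial. We claim that, as a function on $X$, each
coordinate $a_i$ is a linear combination of members of $S$.

By (C), each monomial $\varphi(x)\psi(x')$ occurring in $G$ has degree at least
two in $(a,a')$, and by (B), both $\varphi$ and $\psi$ have type $(2,2)$. A
monomial of this type that is not in $S$ either does not involve $a$ or is a
single coordinate of $a$. Hence $\varphi\in S$ or $\psi\in S$, unless
$\varphi(x)\psi(x')=a_ia'_j$ for some $i,j$. Reading off these last terms from
(C), we get
\begin{equation}\label{expansion}
G(x,x')=-2\,a^{T}M(0,0)\,a'
+\big(\text{terms $\varphi(x)\psi(x')$ with $\varphi\in S$ or $\psi\in S$}\big).
\end{equation}
Let $c\in\RR^X$ be orthogonal to $S$, meaning that
$\sum_{x\in X}c(x)\varphi(x)=0$ for all $\varphi\in S$, and put
$v=\sum_{x\in X}c(x)\,a$. By (A) and \eqref{expansion},
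\[
0=\sum_{x,x'\in X}c(x)c(x')\,G(x,x')=-2\,v^{T}M(0,0)\,v .
\]
As $M(0,0)$ is definite, $v=0$. Thus every vector in $\RR^X$ that is orthogonal to
$S$ is orthogonal to each $a_i$, and the claim follows.

In matrix form, the claim says that
\[
a=B(x)\,a\qquad\text{for all }x=(a,z)\in X,
\]
where $B$ is a $(d-1)\times(d-1)$ matrix whose entries are polynomials of type
$(1,2)$ with no constant term. Put
\[
f(x)=\det\big(I-B(x)\big).
\]
Then $f$ has type $(d-1,2d-2)$, and $f(0)=\det I=1$. If $x\in X$ and $a\neq 0$,
then $a$ is a nonzero vector in the kernel of $I-B(x)$, so $f(x)=0$.
\end{proof}

\begin{rem}
Properties (A), (B), and (C) alone cannot give a subexponential bound. They hold
for the $2^{d-1}$ points $(a,z)$ with $a\in\{0,1\}^{d-1}$ and $z=(a,1)$, together
with the polynomial $\sum_{i=1}^{d-1}(a_i-a_i')^2\big((z_i-z_i')^2-1\big)$.
\end{rem}

\section{Counting pairwise touching cylinders}

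One more factor takes care of parallel cylinders, and then we count dimensions.

\begin{proof}[Proof of Theorem \ref{mainThm}]
It is enough to bound every finite subfamily, so let $X$ be as in
Section~\ref{identitySection}. Given $x_0\in X$, take $f$ from
Lemma~\ref{detLem}, and let
\[
g(x)=\Gamma(u_0,p-p_0)-(r+r_0)^2\,\|u_0\|^2,
\]
a polynomial of type $(0,2)$. If $a=a_0$, then $L$ is parallel to $L_0$ and
$g(x)=\|u_0\|^2\big(\dist(L,L_0)^2-(r+r_0)^2\big)$. So $g(x_0)\neq0$, while $g$
vanishes at every other point of $X$ with $a=a_0$.

The product $fg$ therefore has type $(d-1,2d)$, is nonzero at $x_0$, and vanishes
on $X\setminus\{x_0\}$. These products, one for each $x_0\in X$, are linearly
independent. Since $a$ has $d-1$ coordinates and $z$ has $d$, counting the
monomials of type $(d-1,2d)$ gives
\[
|X|\leq\binom{2d-2}{d-1}\binom{3d}{d}<2^{2d}\binom{3d}{d}<(1+2)^{3d}=27^d.\qedhere
\]
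\end{proof}

\begin{proof}[Proof of Corollary \ref{SZCor}]
We check that the bound in Theorem~\ref{mainThm} is at most $4d\cdot7^{2d-3}$,
which is the smaller of the two stated bounds. For $d=2$ this reads $30\leq56$.
For $d\geq3$, the inequality $\binom nk\leq2^{n-1}$ gives
\[
\binom{2d-2}{d-1}\binom{3d}{d}\leq 2^{5d-4}=2048\cdot32^{d-3}
<4116\cdot49^{d-3}=12\cdot 7^{2d-3}\leq4d\cdot7^{2d-3}.\qedhere
\]
\end{proof}

\end{document}
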